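\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\def\GG{\mathbb{G}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\gm{\mathfrak{m}}

\newtheorem{stheorem}{Theorem}[section]
\newtheorem{scorollary}[stheorem]{Corollary}
\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{sproposition}[stheorem]{Proposition}
\newtheorem{sremarks}[stheorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Tame descent for homogeneous spaces]{Homogeneous spaces that have a point over a tamely-ramified extension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a henselian discretely valued field whose residue field $k$ is separably closed of characteristic $p>0$. By a theorem of Gille and Prasad, a variety of Borel subgroups with a point over a tame extension of $K$ has a $K$-point. We determine how far this extends. If $K$ has characteristic zero, it holds for all homogeneous spaces exactly when $k$ is perfect, and for all those with connected stabilizers exactly when $[k:k^p]\le p$. In any characteristic, for reductive stabilizers and a class of acting groups that includes $\SL_N$, an orbit of tame points contains a $K$-point if and only if it is Galois-stable.
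\end{abstract}

\maketitle

\noindent{\bf Keywords:} Homogeneous spaces, Galois cohomology, wild ramification, Brauer group.

\medskip

\noindent{\bf MSC: 20G10, 20G25, 14M17, 16K50}.

\section{Introduction}

Throughout, $K$ is a henselian discretely valued field with valuation ring $\cO$ and uniformizer $\pi$. Its residue field $k$ is separably closed of characteristic $p>0$, and we write
$$[k:k^p]=p^d,\qquad 0\le d\le\infty .$$
For $m$ prime to $p$, the cyclic extension $K_m=K(\pi^{1/m})$ is the only extension of $K$ of degree $m$. The union $K_t$ of these fields is the maximal tamely ramified extension. The group $\Gamma=\Gal(K_t/K)$ is procyclic, and the absolute Galois group of $K_t$ is a pro-$p$-group. Homogeneous spaces are taken under smooth connected linear groups and have smooth stabilizers. Reductive groups are connected.

Prasad asked whether a semisimple $K$-group that is quasi-split over $K_t$ is quasi-split over $K$. Gille \cite[th.~1.1]{G2017} and Prasad \cite{Pr} proved that it is. In other words, its variety $X$ of Borel subgroups satisfies

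\smallskip

(T) {\it If $X(K_t)\neq\emptyset$, then $X(K)\neq\emptyset$.}

\smallskip

\noindent There is no restriction on $d$ in that result. The main observation of \cite[\S2]{G2017} is that a tame point produces a $0$-cycle of degree one. In characteristic zero this is true of every homogeneous space (section 2), so one may hope that (T) holds for all of them. The answer is governed by $d$.

\begin{stheorem}\label{main}
Assume that $K$ has characteristic zero.

\smallskip

(1) Property {\rm (T)} holds for all homogeneous spaces over $K$ if and only if $d=0$.

\smallskip

(2) Property {\rm (T)} holds for all homogeneous spaces over $K$ with connected geometric stabilizers if and only if $d\le 1$.
\end{stheorem}

The next two statements hold in every characteristic. The first identifies the obstruction to (T), for all values of $d$.

\begin{stheorem}\label{th_orbit}
Let $X$ be a homogeneous space under a $K$-group $G$, with reductive geometric stabilizers. Assume that $H^1(K_t/K,G)=1$. Then an orbit of $G(K_t)$ in $X(K_t)$ contains a $K$-point if and only if it is stable under $\Gamma$.
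\end{stheorem}

The assumption on $G$ holds for $\GL_N$ and $\SL_N$. It also holds for simply connected or adjoint semisimple groups that are quasi-split over $K_t$ \cite[cor.~3.3]{G2017}. The stabilizers are allowed to be wildly ramified.

The second statement shows that, once $d\geq2$, the amount of tame ramification needed to get a point can be prescribed.

\begin{stheorem}\label{th_example}
Assume that $d\ge2$ and let $n\geq 1$ be prime to $p$. There is a homogeneous space $X$ under an adjoint semisimple $K$-group, with reductive geometric stabilizers, such that for every $m$ prime to $p$
$$X(K_m)\neq\emptyset\iff n \text{ divides } m .$$
Furthermore $X$ has a point over an extension of $K$ of degree $p^2$.
\end{stheorem}

We comment on the relation with earlier work. Homogeneous spaces with a $0$-cycle of degree one and no rational point were first constructed by Florence \cite{F}, with finite stabilizers, and projective ones by Parimala \cite{Pa}. Positive results for torsors over iterated Laurent series fields of good characteristic are in \cite{ORS}. The ``if'' parts of Theorem \ref{main} are obtained by combining \cite{G2017} with known theorems, chiefly one of Borovoi, Colliot-Th\'el\`ene and Skorobogatov (section 2). The proof of Theorem \ref{th_orbit} uses the norm map of twisted conjugacy, as in \cite{Ko}, to reduce to a torus (section 3). The counterexamples are in section 4. The one with finite stabilizers adapts Florence's use of Heisenberg groups. The one with connected stabilizers rests on a wild division algebra that is not the corestriction of a suitable algebra of degree $p$.

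The paper \cite{G2017} also records the question whether a group of type $E_8$ over an arbitrary field is split as soon as it is split by extensions of coprime degrees. We do not settle that question. Our results concern only the extent of tame descent.

\section{Homogeneous spaces and $0$-cycles of degree one}

In this section $K$ has characteristic zero. We have $\cd_l(K)=1$ for every prime $l\ne p$ \cite[II.4.3]{Se}, and $\cd_p(K)=d+1$ by a theorem of Kato \cite{Ka}. We use the following results.

\smallskip

(a) Over a perfect field of cohomological dimension $\le1$, every homogeneous space has a rational point (Springer and Steinberg, \cite[III.2.4]{Se}).

\smallskip

(b) Let $F$ be a field of characteristic zero with $\cd(F)\le 2$, and assume that index and exponent of central simple algebras coincide over all finite extensions of $F$. Then $H^1(F,G)=1$ for every semisimple simply connected $F$-group $G$ without factor of type $E_8$ \cite[th.~1.2]{CGP}.

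\smallskip

(c) Let $F$ be as in (b), and assume that $H^1(F',G)=1$ for every finite extension $F'/F$ and every semisimple simply connected $F'$-group $G$. Then a homogeneous space over $F$ with connected geometric stabilizers has a rational point as soon as its elementary obstruction vanishes \cite[th.~3.8]{BCS}. This obstruction vanishes when there is a $0$-cycle of degree one \cite[prop.~2.2.2]{CS}.

\smallskip

(d) A group of type $E_8$ over a field of characteristic zero and of cohomological dimension $\le2$ is split by finite extensions of coprime degrees \cite[\S9.2]{G2019}; see also \cite[\S9]{Ga}.

\smallskip

(e) If $d\le1$, index and exponent coincide for $p$-primary central simple $K$-algebras. This is a special case of the main theorem of \cite{Ch1}.

\begin{slemma}\label{lem_cycle}
A homogeneous space $X$ over $K$ such that $X(K_t)\ne\emptyset$ carries a $0$-cycle of degree one.
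\end{slemma}

\begin{proof}
By assumption $X$ has a closed point of degree prime to $p$. Let $l\neq p$ be a prime. The fixed field of an $l$-Sylow subgroup of the absolute Galois group of $K$ has cohomological dimension $\le1$. By (a), $X$ has a closed point of degree prime to $l$.
\end{proof}

\noindent{\it Proof of the ``if'' parts of Theorem \ref{main}.}
If $d=0$, then $\cd(K)=1$ and (a) applies.

Assume that $d\le1$, so that $\cd(K)\le2$. Every finite extension $K'$ of $K$ is a field of the same kind with the same value of $d$. Its Brauer group is $p$-primary, so index and exponent coincide over $K'$ by (e). By (b), $H^1(K',G)=1$ for all simply connected groups $G$ without factor of type $E_8$.

By (d), a $K'$-group of type $E_8$ is split by an extension of degree prime to $p$. Such an extension is tame, so the group is split by \cite[th.~1.1]{G2017}. The split group of type $E_8$ is its own automorphism group, hence it has no non-trivial torsor over $K'$. By Shapiro's lemma, $K$ satisfies the assumptions of (c). Lemma \ref{lem_cycle} and (c) give (T) for connected stabilizers. \qed

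\section{Cohomology and stable orbits}

The characteristic of $K$ is now arbitrary. We fix a topological generator $\sigma$ of $\Gamma$ and use the same letter for its image in each $\Gal(K_m/K)$.

\begin{sproposition}\label{prop_norm}
Let $X$ be a homogeneous space under a $K$-group $G$, with reductive geometric stabilizers. Let $x\in X(K_t)$ be such that $\sigma(x)\in G(K_t).x$. Then there exist an integer $N$ prime to $p$ and $z\in G(K_N)$ such that
$$z.\sigma(x)=x\quad\text{and}\quad z\,\sigma(z)\cdots\sigma^{N-1}(z)=1 .$$
\end{sproposition}

\begin{proof}
Choose $L=K_n$ and $g\in G(L)$ such that $x\in X(L)$ and $g.\sigma(x)=x$. Let $H\subset G_L$ be the stabilizer of $x$; it is a reductive $L$-group. The element $\theta=g\sigma$ of $G(L)\rtimes\Gal(L/K)$ fixes $x$. Conjugation by $\theta$ is therefore a $\sigma$-semilinear automorphism of $H$, written $h\mapsto\theta(h)$, and $\gamma=\theta^n$ belongs to $H(L)$.

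\smallskip

\noindent{\it Reduction to the case of a regular semisimple $\gamma$.}
We are free to replace $g$ by $hg$ with $h\in H(L)$. This replaces $\gamma$ by
$$(h\theta)^n=h\,\theta(h)\cdots\theta^{n-1}(h)\,\gamma .$$
The semilinear automorphisms $1,\theta,\dots,\theta^{n-1}$ identify $R_{L/K}(H)\times_KL$ with $H^n$. Under this identification, the $K$-point $h\in H(L)$ of $R_{L/K}(H)$ becomes $(h,\theta(h),\dots,\theta^{n-1}(h))$. These points are Zariski dense in $H^n$, because $R_{L/K}(H)$ is reductive and $K$ is infinite \cite[18.3]{Bo}. The morphism
$$H^n\to H,\qquad (h_0,\dots,h_{n-1})\mapsto h_0\cdots h_{n-1}\gamma$$
is surjective, and the regular semisimple elements contain a dense open subset of $H$. So we may assume that $\gamma$ is regular semisimple in $H$.

Let $T$ be the identity component of the centralizer of $\gamma$ in $H$. It is a maximal $L$-torus and it contains $\gamma$. Since $\theta$ commutes with $\theta^n$, we have $\theta(\gamma)=\gamma$. Hence $\theta$ preserves $T$.

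\smallskip

\noindent{\it Extraction of a root.}
The solutions of $\delta^n=\gamma$ in $T$ form a finite \'etale $L$-scheme of degree $n^{\dim T}$, which is prime to $p$. The absolute Galois group of $K_t$ is a pro-$p$-group, so it fixes one of them. We obtain a multiple $m$ of $n$, prime to $p$, and $\delta\in T(K_m)$ with $\delta^n=\gamma$.

From now on we regard $\theta=g\sigma$ as an element of $G(K_t)\rtimes\Gamma$. It normalizes $T(K_m)$, it commutes with $\gamma$, and $\theta^n=\gamma\sigma^n$. As $\sigma^n$ fixes $\gamma$, we get $\theta^m=\gamma^{m/n}\sigma^m$. Put $z=\delta^{-1}g$. Then
$$(z\sigma)^m=(\delta^{-1}\theta)^m=c\,\sigma^m,\qquad\text{where}\quad
c=\Bigl(\prod_{j=0}^{m-1}\theta^j(\delta)\Bigr)^{-1}\gamma^{m/n}\in T(K_m).$$
Each $\theta^j(\delta)$ is an $n$-th root of $\theta^j(\gamma)=\gamma$, so that $c^n=\gamma^{-m}\gamma^m=1$. Since $\sigma^m$ fixes $c$, it follows that $(z\sigma)^{mn}=\sigma^{mn}$. This is the second relation, with $N=mn$. The first one holds because $\delta$ fixes $x$.
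\end{proof}

\noindent{\it Proof of Theorem \ref{th_orbit}.}
The orbit of a $K$-point is stable. Conversely, let $x$ belong to a stable orbit and take $z$ as in Proposition \ref{prop_norm}. Then $\sigma\mapsto z$ extends to a $1$-cocycle of $\Gal(K_N/K)$ with values in $G(K_N)$. By assumption $z=b^{-1}\sigma(b)$ for some $b\in G(K_t)$. We compute
$$\sigma(b.x)=bz.\sigma(x)=b.x ,$$
and therefore $b.x\in X(K)$. \qed

\medskip

We deduce a description of the wild cohomology classes that come from $K$.

\begin{scorollary}\label{cor_wild}
For every reductive $K$-group $H$, the restriction map
$$H^1(K,H)\to H^1(K_t,H)^\Gamma$$
is surjective.
\end{scorollary}

\begin{proof}
Embed $H$ in some $\GL_N$ and put $X=\GL_N/H$. For every extension $F/K$, taking the fibers of $\GL_N\to X$ gives a bijection from $\GL_N(F)\backslash X(F)$ to $H^1(F,H)$ \cite[I.5.4]{Se}. It is functorial in $F$, hence $\Gamma$-equivariant for $F=K_t$. Theorem \ref{th_orbit} applies.
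\end{proof}

\section{Wild algebras and corestriction}

For a field $F$, a character $\chi\in H^1(F,\ZZ/p\ZZ)$ and $a\in F^\times$, we write $(\chi,a)\in\Br(F)$ for the class of the associated cyclic algebra. This symbol is bilinear. The classes split by the cyclic extension attached to $\chi$ are exactly the $(\chi,a)$. These facts hold in every characteristic \cite[\S4.7]{GS}.

The next two lemmas provide division algebras of the kind used by Chipchakov to bound Brauer dimensions from below \cite{Ch2}. We include the proofs.

\begin{slemma}\label{lem_ext}
There is a totally ramified Galois extension $E/K$ with group $(\ZZ/p\ZZ)^2$.
\end{slemma}

\begin{proof}
Normalize the valuation by $v(\pi)=1$ and put $q=p^2$. Let $\xi$ be a root of $f=Y^q-Y-\pi^{-1}$. Then $v(\xi)=-1/q$, so that $E=K(\xi)$ has degree $q$, ramification index $q$ and residue field $k$. We have
$$f(\xi+Y)=Y^q-Y+\sum_{0<j<q}\binom{q}{j}\xi^jY^{q-j}.$$
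The binomial coefficients are divisible by $p$, and $v(p)\ge1$ while $v(\xi^j)>-1$. Thus this polynomial has coefficients in $\cO_E$ and reduces to $Y^q-Y$. By Hensel's lemma it has one root in $\cO_E$ above each element of $\FF_q\subset k$.

So $E/K$ is Galois, and sending $\tau$ to the residue of $\tau(\xi)-\xi$ is a bijection $\Gal(E/K)\to\FF_q$. It is a homomorphism because $\Gal(E/K)$ acts trivially on $k$.
\end{proof}

\begin{slemma}\label{lem_div}
Let $E/K$ be any totally ramified Galois extension with group $(\ZZ/p\ZZ)^2$, and let $\chi_1,\chi_2$ be a basis of its character group. Let $x_1,x_2\in\cO^\times$ have $p$-independent residues $\bar x_1,\bar x_2$. Then $(\chi_1,x_1)+(\chi_2,x_2)$ has index $p^2$.
\end{slemma}

\begin{proof}
The tensor product of the two cyclic algebras is
$$A=\bigoplus_{0\le i,j<p}E\,u_1^iu_2^j .$$
Here $u_1$ and $u_2$ commute, $u_i^p=x_i$, and $u_1,u_2$ act on $E$ by conjugation through the basis of $\Gal(E/K)$ dual to $\chi_1,\chi_2$.

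Let $\Lambda=\bigoplus\cO_E\,u_1^iu_2^j$ and let $\pi_E$ be a uniformizer of $E$. Then $\Lambda$ is a subring of $A$, and $I=\pi_E\Lambda=\Lambda\pi_E$ is a two-sided ideal. Since $\Gal(E/K)$ acts trivially on $\cO_E/\pi_E\cO_E=k$, we have
$$\Lambda/I=k[u_1,u_2]/(u_1^p-\bar x_1,\,u_2^p-\bar x_2).$$
This is a field by $p$-independence. Two non-zero elements of $A$ can be written $\pi_E^a\lambda$ and $\lambda'\pi_E^b$ with $\lambda,\lambda'\in\Lambda\setminus I$, so their product is non-zero. Thus $A$ is a division algebra.
\end{proof}

\begin{sproposition}\label{prop_conn}
Let $E,\chi_i,x_i$ be as in Lemma \ref{lem_div}, and let $l\ne p$ be a prime. There is a homogeneous space $X$ under an adjoint semisimple $K$-group, with reductive geometric stabilizers, such that $X(E)\ne\emptyset$ and such that, for $m$ prime to $p$,
$$X(K_m)\ne\emptyset\iff l\text{ divides }m .$$
\end{sproposition}

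\begin{proof}
Put $L=K_l$ and $\alpha=(\chi_1,x_1)+(\chi_2,x_2)$. Let $E_i/K$ be the cyclic extension attached to $\chi_i$.

\smallskip

\noindent{\it Construction.}
The $K$-group
$$J=\GL_p\times R_{E_1/K}(\GG_m)\times R_{E_2/K}(\GG_m)$$
contains the central torus $\GG_m^3$ of scalars. Let $Z\subset\GG_m^3$ be the subtorus defined by $t_0=t_1t_2$. It is a direct factor. For an extension $F/K$, the group $H^2(F,Z)$ is therefore the group of triples $(\beta_0,\beta_1,\beta_2)\in\Br(F)^3$ such that $\beta_0=\beta_1+\beta_2$. We call such a triple {\it admissible} if
$$\ind(\beta_0)\text{ divides }p\quad\text{and}\quad \beta_i\text{ is split by }E_i\otimes_KF\ \text{ for } i=1,2 .$$

We claim that the admissible triples form the image of the boundary map $H^1(F,J/Z)\to H^2(F,Z)$. Indeed, the displayed conditions describe the image of $H^1(F,J/\GG_m^3)\to\Br(F)^3$. A class of $H^1(F,J/\GG_m^3)$ lifts to $J/Z$ if and only if its boundary $\beta_0-\beta_1-\beta_2$ in $H^2(F,\GG_m^3/Z)=\Br(F)$ is zero. This proves the claim.

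Let $H=R_{L/K}\bigl((J/Z)_L\bigr)$; it is a reductive $K$-group. We push out the central extension
$$1\to R_{L/K}(Z_L)\to R_{L/K}(J_L)\to H\to1$$
along the character $(t_0,t_1,t_2)\mapsto N_{L/K}(t_0)$. We obtain a central extension of $H$ by $\GG_m$. Let $X$ be the homogeneous space attached to this extension and to $\alpha$ by Lemma \ref{lem_app} of the appendix. Under Shapiro's isomorphism, the norm induces the corestriction. Hence, for every extension $F/K$, the following are equivalent:

\smallskip

(i) $X(F)\neq\emptyset$;

(ii) $\alpha_F=\cor_{L\otimes_KF/F}(\beta_0)$ for an admissible triple $(\beta_0,\beta_1,\beta_2)$ over $L\otimes_KF$.

\smallskip

\noindent In (ii), an admissible triple over a product of fields means one over each factor.

\smallskip

\noindent{\it Existence of points.}
For $F=E$ we have $\alpha_F=0$, and the zero triple satisfies (ii). If $l$ divides $m$, then $L\otimes_KK_m=(K_m)^l$ and the corestriction is the sum over the $l\ge2$ factors. We take the triples
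$$\bigl((\chi_1,x_1),\,(\chi_1,x_1),\,0\bigr)\quad\text{and}\quad\bigl((\chi_2,x_2),\,0,\,(\chi_2,x_2)\bigr)$$
on the first two factors, and zero on the others. Thus $X(K_m)\ne\emptyset$.

\smallskip

\noindent{\it Non-existence of points.}
Assume that $l$ does not divide $m$. The field $K_m$ has residue field $k$, the extension $EK_m/K_m$ is totally ramified of degree $p^2$, and $L\otimes_KK_m$ is the extension of degree $l$ of $K_m$. The construction commutes with this base change, so it is enough to show that $X(K)=\emptyset$.

Suppose that (ii) holds for $F=K$. Then there are $y_1,y_2\in L^\times$ such that
$$\beta_0=(\chi_1,y_1)+(\chi_2,y_2)\in\Br(L)$$
has index at most $p$ and has corestriction $\alpha$. Restricting back to $L$, we get
$$\alpha_L=\sum_{j=0}^{l-1}\sigma^j(\beta_0)=\bigl(\chi_1,N_{L/K}(y_1)\bigr)+\bigl(\chi_2,N_{L/K}(y_2)\bigr).$$
Put
$$w_i=\frac{y_i^{\,l}}{N_{L/K}(y_i)}=\prod_{j=0}^{l-1}\frac{y_i}{\sigma^j(y_i)}.$$
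The automorphism $\sigma$ acts trivially on $k$ and multiplies $\pi^{1/l}$ by an $l$-th root of unity. So $w_i$ is a unit whose residue lies in $\mu_l(k)\subset (k^\times)^p$. We now have, in $\Br(L)$,
$$l\,\beta_0=\alpha_L+(\chi_1,w_1)+(\chi_2,w_2)=(\chi_1,x_1w_1)+(\chi_2,x_2w_2).$$
The residues of $x_1w_1$ and $x_2w_2$ are $p$-independent, and $EL/L$ is totally ramified with group $(\ZZ/p\ZZ)^2$. Lemma \ref{lem_div}, applied over $L$, shows that $l\beta_0$ has index $p^2$. But $\ind(l\beta_0)$ divides $\ind(\beta_0)$, which divides $p$. This is a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{th_example}.}
Take $E$ from Lemma \ref{lem_ext}. Since $d\ge2$, there are units $x_1,x_2$ with $p$-independent residues.

Let $l^r>1$ be a prime power exactly dividing $n$, and put $K'=K_{l^{r-1}}$. We apply Proposition \ref{prop_conn} over $K'$, with the extension $EK'/K'$, and get a homogeneous space $X'$ over $K'$. Put $X_l=R_{K'/K}(X')$. Then $X_l(E)=X'(EK')$ is not empty.

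The $K'$-algebra $K'\otimes_KK_m$ is a product of copies of the tame extension of $K'$ of degree $\operatorname{lcm}(m,l^{r-1})/l^{r-1}$. This degree is divisible by $l$ if and only if $l^r$ divides $m$. So $X_l(K_m)\ne\emptyset$ if and only if $l^r$ divides $m$. The product of the $X_l$ over the prime divisors $l$ of $n$ has the required properties. \qed

\medskip

For disconnected stabilizers, a single element of $k\setminus k^p$ is enough.

\begin{sproposition}\label{prop_finite}
Assume that $K$ has characteristic zero and that $d\ge1$. Then there is a homogeneous space $X$ over $K$, with finite abelian geometric stabilizers, such that $X(K_t)\neq\emptyset$ and $X(K)=\emptyset$.
\end{sproposition}

\begin{proof}
The extension $K(\mu_p)/K$ is tame. By Weil restriction we may assume that $K$ contains a primitive $p$-th root of unity, and we use it to define symbols $(a,b)$ of degree $p$. Choose $x\in\cO^\times$ with $\bar x\notin k^p$ and a prime $l\ne p$. Put $L=K_l$ and $\alpha=(x,\pi)$.

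Let $M$ be the kernel of the norm $R_{L/K}(\mu_p)\to\mu_p$, and let $M^D$ be its Cartier dual. The law
$$(t,u,\phi)(t',u',\phi')=\bigl(tt'\phi(u'),\,uu',\,\phi\phi'\bigr)$$
makes $\GG_m\times M\times M^D$ a central extension of $M\times M^D$ by $\GG_m$. Up to a fixed sign, its boundary map is the cup-product
$$H^1(F,M)\times H^1(F,M^D)\to\Br(F).$$
Lemma \ref{lem_app} gives a homogeneous space $X$ which has an $F$-point exactly when $\alpha_F$ is such a cup-product. Since $M_L\cong\mu_p^{\,l-1}$, every symbol over $L$ is a cup-product. Thus $X(L)\ne\emptyset$.

Suppose that $\alpha=a\cup b$ with $a\in H^1(K,M)$ and $b\in H^1(K,M^D)$. The image of $a$ in $H^1(K,R_{L/K}(\mu_p))=L^\times/(L^\times)^p$ is represented by some $y\in L^\times$ whose norm is a $p$-th power in $K$. As $L/K$ is totally ramified, the normalized valuation of $y$ is divisible by $p$, so we may assume that $y$ is a unit. The residue of its norm is then $\bar y^{\,l}$, hence $\bar y$ is a $p$-th power. We may therefore assume that $y\in1+\gm_L$.

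The coordinates of $a_L$ in $H^1(L,\mu_p)^{l-1}$ are conjugates of $y$. It follows that
$$(x,\pi)_L=\sum_j\bigl(\sigma^j(y),c_j\bigr)\qquad\text{for some } c_j\in L^\times .$$
By the Merkurjev--Suslin theorem \cite[ch.~8]{GS}, the same relation holds in $K_2(L)/p$. We apply the tame symbol $K_2(L)/p\to k^\times/(k^\times)^p$. The right side maps to $1$, since $\sigma^j(y)\in1+\gm_L$. The left side maps to the class of $\bar x^{\pm l}$, which is not trivial. This contradiction shows that $X(K)=\emptyset$.
\end{proof}

\noindent{\it End of the proof of Theorem \ref{main}.}
The ``only if'' part of (1) is Proposition \ref{prop_finite}. The ``only if'' part of (2) is Theorem \ref{th_example} for any $n>1$ prime to $p$. \qed

\begin{sremarks}{\rm
$a)$ The group acting on the space $X$ of Proposition \ref{prop_conn} is of the form $\PGL_1(A)$. Since $\Br(K)$ is $p$-primary, it injects into $\Br(K_t)$, so that $H^1(K_t/K,\PGL_1(A))=1$. By Theorem \ref{th_orbit}, no orbit of $X(K_t)$ is $\Gamma$-stable. This cannot happen for a variety of Borel subgroups, whose $K_t$-points form at most one orbit.

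\smallskip

\noindent $b)$ When $K$ has characteristic $p$, Theorems \ref{th_orbit} and \ref{th_example} hold as stated, but we have not treated the case $d=1$ of Theorem \ref{main}.
}
\end{sremarks}

\section{Appendix: Homogeneous spaces attached to central extensions}

In this appendix $K$ can be any field. We consider a central extension of smooth affine $K$-groups
$$1\to\GG_m\to\widetilde H\to H\to1$$
and its boundary maps $\partial:H^1(F,H)\to\Br(F)$. The following construction is a standard one.

\begin{slemma}\label{lem_app}
Let $\alpha\in\Br(K)$. There are a central simple $K$-algebra $A$ and a homogeneous space $X$ under $\PGL_1(A)$, with geometric stabilizers isomorphic to $H$, such that for every extension $F/K$
$$X(F)\ne\emptyset\iff\alpha_F\in\partial\bigl(H^1(F,H)\bigr).$$
\end{slemma}

\begin{proof}
The central torus $\GG_m$ grades the regular representation $K[\widetilde H]$. The part of weight one is an invertible $K[H]$-module, so it is not zero. It therefore contains a non-zero finite dimensional subrepresentation $V_1$.

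Let $W$ be a faithful representation of $H$ and put
$$V=\bigl(V_1\oplus(V_1\otimes W)\bigr)^{\oplus\ind(\alpha)}.$$
A point of $\widetilde H$ that acts trivially on $V$ acts trivially on $V_1$, hence also on $W$. It lies then in $\GG_m$ and is equal to $1$. So $\widetilde H$ embeds in $\GL(V)$ with $\GG_m$ as the group of scalars. It follows that $H$ embeds in $\PGL(V)$, compatibly with the boundary maps to $\Br(F)$.

Since $\ind(\alpha)$ divides $\dim V$, there is a $\PGL(V)$-torsor $P$ over $K$ with boundary $\alpha$. Its automorphism group is $\PGL_1(A)$ for a central simple algebra $A$ of degree $\dim V$. This group acts transitively on $X=P/H$, with geometric stabilizers isomorphic to $H$.

The set $X(F)$ is non-empty if and only if the class of $P_F$ comes from $H^1(F,H)$ \cite[I.5.4, prop.~37]{Se}. The map $H^1(F,\PGL(V))\to\Br(F)$ is injective, so this condition is equivalent to $\alpha_F\in\partial(H^1(F,H))$.
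\end{proof}

\end{document}
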